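\documentclass[aps,pra,twocolumn,letterpaper,10pt]{revtex4-2}

\usepackage{amssymb,amsmath,amsfonts,mathptmx,bbm}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\id}{\mathbbm{1}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Detector entanglement: Negativities and noise limits beyond GHZ measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
	An entangled measurement cannot be expanded in product projectors without negative weights.
	We ask how large these weights can be for $n$ qubits, and how much white noise is needed to remove them.
	Greenberger--Horne--Zeilinger (GHZ) measurements give the scaling $2^n$ for both quantities, and the largest separable ball gives the upper limit $6^{n/2}$.
	We improve both exponents.
	Detectors made of one phase gate and a local readout are shown to reach a negativity $(3+\sqrt5)^{n/2}$ and a noise robustness $(16/3)^{n/2}$, up to polynomial factors.
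	The tolerable noise weight in a measurement operator then tends to one, compared with one third for GHZ projectors.
	Conversely, a Bell-state measurement on two copies is used to prove that neither quantity exceeds $210^{n/6}$ for any detector.
	The bounds also hold for states, where they close almost three quarters of the gap between the known exponents for the separability of pseudopure states.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

	Joint measurements on several particles drive teleportation, entanglement swapping, and many discrimination protocols.
	Their advantage over separable measurements can grow exponentially with the number of particles \cite{OB19}.
	A direct way to display entanglement is to expand an operator in product projectors and to check whether negative weights are unavoidable \cite{STV98,SW18}.
	The reconstruction of such quasidistributions from data remains an active subject \cite{LPX26}.

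	Sperling, Gianani, Barbieri, and Agudelo applied this idea to positive operator-valued measures (POVMs) \cite{SGBA22}.
	They reconstructed negative quasidistributions for a photonic Bell-state measurement (BSM).
	They also studied the scaling to $n$ qubits with probe states, and certified the entanglement of a Greenberger--Horne--Zeilinger (GHZ) projector up to a white-noise weight that approaches $1/3$.
	This leaves open how negative the quasidistribution of an $n$-qubit detector can be, and how much noise the best detector tolerates.

	For states, the second question goes back to the debate about entanglement in nuclear magnetic resonance \cite{BCJLPS99}.
	A GHZ state stays entangled down to a visibility of order $2^{-n}$ \cite{DC00,PR00}, and we know of no earlier example with a better exponent.
	In the other direction, Gurvits and Barnum proved that all states are fully separable below a visibility of order $6^{-n/2}$ \cite{GB05}, and Hildebrand improved the prefactor \cite{H06}.
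	Recent work has determined the entanglement depth of noisy GHZ states \cite{Depth26} and the extreme eigenvalues of decomposable multipartite witnesses \cite{WC26}.

	Each of the two exponents is the limit of a method.
	Beyond the GHZ threshold, every state is separable with respect to every bipartition \cite{VT99}, so bipartite criteria cannot do better.
	The exponent of the separable ball is optimal \cite{AS06,H07}, so criteria based on purity cannot do better either.

	In this paper, we go past both limits.
	We construct projective measurements whose negativity and noise robustness are exponentially larger than those of GHZ measurements.
	They have the same layout as the BSM in Ref. \cite{SGBA22}.
	We then derive a separability bound for all detectors that is exponentially stronger than any ball can provide.
	The work is analytic throughout.

\section{POVM entanglement for many qubits}

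	The two figures of merit are defined in Sec. \ref{subsec:Definitions}, and their known values are collected in Sec. \ref{subsec:Benchmarks}.
	Section \ref{subsec:Scheme} introduces the detectors, and Sec. \ref{subsec:Outline} states the results.

\subsection{Defining negativity and noise robustness}
\label{subsec:Definitions}

	Let $\Pi\neq0$ be a POVM element on $n$ qubits.
	A quasidistribution of $\Pi$ is a real function $Q$ of finite support with
	\begin{equation}
		\Pi=\sum_a Q(a)|a\rangle\langle a|,
	\end{equation}
	where the $|a\rangle=|a^{(1)}\rangle\otimes\cdots\otimes|a^{(n)}\rangle$ are normalized product vectors.
	The element is separable if $Q\geq0$ is possible, and entangled otherwise.
	Since $Q$ is not unique, we use the negativity that no choice can avoid,
	\begin{equation}
		N(\Pi)=\frac{1}{\tr(\Pi)}\inf_Q\sum_{a:\,Q(a)<0}|Q(a)|.
	\end{equation}
	The noise robustness is
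	\begin{equation}
		R(\Pi)=\min\left\{r\geq0:\frac{\Pi}{\tr(\Pi)}+r\frac{\id}{2^n}\text{ is separable}\right\}.
	\end{equation}
	These are the robustness and the random robustness \cite{VT99} of the state $\Pi/\tr(\Pi)$.
	Subtracting the added noise again gives a quasidistribution, so $N\leq R$.

	A detector with visibility $\eta$ has the elements $\eta\Pi_k+(1-\eta)\tr(\Pi_k)\id/2^n$.
	The $k$th one is entangled if and only if $\eta>1/[1+R(\Pi_k)]$.
	In the parametrization of Ref. \cite{SGBA22}, a noisy rank-one projector reads
	\begin{equation}
	\label{eq:NoisyElement}
		\Pi_\varepsilon=\varepsilon\id+(1-\varepsilon)|\phi\rangle\langle\phi|.
	\end{equation}
	It is entangled if and only if
	\begin{equation}
	\label{eq:Threshold}
		\varepsilon<\frac{R}{R+2^n},
		\quad\text{where}\quad
		R=R(|\phi\rangle\langle\phi|).
	\end{equation}

	We call a Hermitian operator $W$ a witness if $\langle a|W|a\rangle\geq0$ for all product vectors, with positive operators included.
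	Its mean is $t(W)=\tr(W)/2^n\geq0$.
	The separable operators form a closed convex cone, so $R(\Pi)\leq r$ holds for $r\geq0$ if and only if
	\begin{equation}
	\label{eq:DualR}
		\frac{\tr(W\Pi)}{\tr(\Pi)}\geq-r\,t(W)
		\quad\text{for all witnesses }W.
	\end{equation}
	Furthermore, let $V$ be Hermitian with $|\langle a|V|a\rangle|\leq\ell$ for all $a$.
	Then $\tr(V\Pi)\leq\ell\sum_a|Q(a)|$ and $\sum_aQ(a)=\tr(\Pi)$ imply
	\begin{equation}
	\label{eq:DualN}
		\frac{\tr(V\Pi)}{\tr(\Pi)}\leq\ell\,[1+2N(\Pi)].
	\end{equation}

\subsection{Known benchmarks}
\label{subsec:Benchmarks}

	A GHZ projector has $R=2^{n-1}$ \cite{DC00,PR00}, which corresponds to the threshold $\varepsilon=1/3$.
	Its negativity is also of order $2^n$.
	This follows from Eq. \eqref{eq:DualN} with $V=(|0\rangle\langle1|)^{\otimes n}+(|1\rangle\langle0|)^{\otimes n}$ and $\ell=2^{1-n}$.

	With respect to a bipartition, the random robustness of a pure state is $2^n$ times the product of its two largest Schmidt coefficients \cite{VT99}.
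	This is at most $2^{n-1}$.
	Hence every element of the form \eqref{eq:NoisyElement} with $\varepsilon\geq1/3$ is separable across each bipartition.

	The best general upper bound known to us follows from the ball in Ref. \cite{H06},
	\begin{equation}
	\label{eq:Ball}
		N(\Pi)\leq R(\Pi)\leq\sqrt{17/54}\;6^{n/2}
		\qquad(n\geq3).
	\end{equation}

\subsection{Detection scheme}
\label{subsec:Scheme}

	Consider a gate $U^\dag$ that is diagonal in the product eigenbasis of $\sigma_x$, followed by a readout of each qubit in the eigenbasis of $\sigma_z$.
	We refer to this as a phase-gate detector.
	It is a projective measurement with the elements
	\begin{equation}
		\Pi_k=U|k\rangle\langle k|U^\dag,
		\qquad k\in\{0,1\}^n.
	\end{equation}
	The choice $U=\exp(i\pi\sigma_x^{\otimes n}/4)$ gives a GHZ measurement.
	For $n=2$, it is locally equivalent to the control-sign scheme analyzed in Ref. \cite{SGBA22}.

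	The gate commutes with the local operators $X^k=\sigma_x^{k_1}\otimes\cdots\otimes\sigma_x^{k_n}$.
	Therefore, $U|k\rangle=X^k|\phi\rangle$ with $|\phi\rangle=U|\mathbf0\rangle$ and $|\mathbf0\rangle=|0\rangle^{\otimes n}$.
	All $2^n$ elements thus share the values of $N$ and $R$, and it is enough to study $|\phi\rangle$.

\subsection{Preliminary summary and outline}
\label{subsec:Outline}

	Our lower bounds contain the slowly growing factor
	\begin{equation}
	\label{eq:Ln}
		L_n=\min_{m=1,2,\ldots}(m+1)^{n/m}\sqrt m=O\big(\sqrt{n\ln n}\big),
	\end{equation}
	where the estimate follows from $m=\lceil n\ln n\rceil$ for $n\geq2$.
	We prove three statements for every $n$.
	First, there is a phase-gate detector all of whose elements obey
	\begin{equation}
	\label{eq:MainR}
		R(\Pi_k)\geq\frac{1-3^{-n}}{\sqrt{2\pi}\,L_n}\left(\frac{16}{3}\right)^{n/2}-\left(\frac43\right)^n.
	\end{equation}
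	Second, there is a phase-gate detector all of whose elements obey
	\begin{equation}
	\label{eq:MainN}
		1+2N(\Pi_k)\geq\frac{1-3^{-n}}{\pi L_n^2}\big(3+\sqrt5\big)^{n/2}.
	\end{equation}
	Third, every $n$-qubit POVM element, of any rank, obeys
	\begin{equation}
	\label{eq:MainUpper}
		N(\Pi)\leq R(\Pi)\leq210^{n/6}.
	\end{equation}
	The last bound is to be compared with $6^{n/2}=216^{n/6}$ in Eq. \eqref{eq:Ball}.

	Equations \eqref{eq:MainR} and \eqref{eq:MainN} are derived in Sec. \ref{sec:BoundsI}, and Eq. \eqref{eq:MainUpper} in Sec. \ref{sec:BoundsII}.
	Section \ref{sec:Conclusion} discusses the consequences, including a regime in which the constant $16/3$ is exact.
	Two auxiliary estimates are proved in the appendixes.

\section{Bounds I: Highly entangled detectors}
\label{sec:BoundsI}

	We draw a gate and a test operator from the same random numbers (Sec. \ref{subsec:Random}).
	Two choices of the local building blocks then give the noise robustness (Sec. \ref{subsec:Noise}) and the negativity (Sec. \ref{subsec:Negativity}).
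	Gaussian test operators were used for the separable ball in Ref. \cite{AS06}, and operators correlated with a random state were used for Bell inequalities in Ref. \cite{BV13}.
	The rates obtained here come from superposing two vectors with opposite local polarizations.

\subsection{Random gates and test operators}
\label{subsec:Random}

	Fix probabilities $\tau_0+\tau_1=1$ and put $\tau(k)=\prod_j\tau_{k_j}$.
	With independent real standard normal variables $g_k$, define
	\begin{equation}
	\label{eq:Sign}
		S=\mathrm{sgn}\Big(\sum_{k\in\{0,1\}^n}g_k\sqrt{\tau(k)}\,X^k\Big).
	\end{equation}
	Almost surely, $S$ is a sign operator, by which we mean an operator that is diagonal in the $\sigma_x$ basis with eigenvalues $\pm1$.
	There are finitely many sign operators, and they are real and symmetric in the computational basis.

	Each eigenvalue $\theta$ of the sum in Eq. \eqref{eq:Sign} is a standard normal variable.
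	Its covariance with $g_k$ is $\sqrt{\tau(k)}$ times the corresponding eigenvalue of $X^k$.
	From $\E[g_k\,\mathrm{sgn}\,\theta]=\sqrt{2/\pi}\;\E[g_k\theta]$, we obtain
	\begin{equation}
	\label{eq:Correlation}
		\E\big[g_kS|\mathbf0\rangle\big]=\sqrt{\frac{2\tau(k)}{\pi}}\,|k\rangle.
	\end{equation}

	The test operators are built from real matrices $B$,
	\begin{equation}
	\label{eq:Test}
		V=\frac i2\big(B-B^{\mathrm T}\big),
		\qquad
		\ell=\max_a|\langle a|B|a\rangle|.
	\end{equation}
	Any vector satisfies $\langle\phi|V|\phi\rangle=-\mathrm{Im}\langle\phi|B|\phi\rangle$.
	In particular, $|\langle a|V|a\rangle|\leq\ell$.
	For $|\phi\rangle=|u\rangle+i|u'\rangle$ with real vectors $|u\rangle$ and $|u'\rangle$, the same identity reads
	\begin{equation}
	\label{eq:Signal}
		\langle\phi|V|\phi\rangle=\langle u'|B|u\rangle-\langle u|B|u'\rangle.
	\end{equation}

\subsection{Noise robustness}
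\label{subsec:Noise}

	Choose $(\tau_0,\tau_1)=(1/3,2/3)$ and $U=e^{i\alpha S}$ with $0<\alpha\leq\pi/4$, so that
	\begin{equation}
	\label{eq:Phi}
		|\phi\rangle=\cos\alpha\,|\mathbf0\rangle+i\sin\alpha\,S|\mathbf0\rangle.
	\end{equation}
	The test operator is given by
	\begin{equation}
	\label{eq:LinearB}
		B=\sum_kg_k\bigotimes_{j=1}^nb_{k_j},
		\quad b_0=\sigma_z,
		\quad b_1=2|1\rangle\langle0|.
	\end{equation}
	For a qubit with unit Bloch vector $\vec a$, we have $|\langle b_0\rangle|^2+|\langle b_1\rangle|^2=a_z^2+a_x^2+a_y^2=1$.
	Appendix \ref{app:Maxima} shows that this implies $\E[\ell]\leq L_n$.

	Next, we apply the local filter $T=\mathrm{diag}(4/3,2/3)^{\otimes n}$ and define
	\begin{equation}
	\label{eq:Witness}
		W=T^{1/2}(\ell\id-V)T^{1/2}.
	\end{equation}
	This is a witness because $T^{1/2}$ maps product vectors to multiples of product vectors.
	Since $V$ has a vanishing diagonal and $\tr(T)=2^n$, its mean is $t(W)=\ell$.

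	Write $\hat B=T^{1/2}BT^{1/2}$ and $\hat V=T^{1/2}VT^{1/2}$.
	The filter changes the two blocks into $\mathrm{diag}(4/3,-2/3)$ and $(4\sqrt2/3)|1\rangle\langle0|$.
	With $\lambda=\sqrt{16/3}$, this gives
	\begin{equation}
	\begin{aligned}
		\hat B|\mathbf0\rangle&=\lambda^n\sum_kg_k\sqrt{\tau(k)}\,|k\rangle,
		\\
		\langle\mathbf0|\hat B&=(4/3)^ng_{\mathbf0}\langle\mathbf0|.
	\end{aligned}
	\end{equation}
	By Eq. \eqref{eq:Correlation}, the averages of $\langle\mathbf0|S\hat B|\mathbf0\rangle$ and $\langle\mathbf0|\hat BS|\mathbf0\rangle$ are $\sqrt{2/\pi}\,\lambda^n$ and $\sqrt{2/\pi}\,(\lambda/3)^n$, respectively.
	Equation \eqref{eq:Signal}, applied to $\hat B$, then yields
	\begin{equation}
	\label{eq:MeanSignal}
		\E\,\langle\phi|\hat V|\phi\rangle=\frac{\sin2\alpha}{\sqrt{2\pi}}(1-3^{-n})\lambda^n.
	\end{equation}

	Let $R_\alpha$ be the largest robustness of the vectors \eqref{eq:Phi} over all sign operators.
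	For each realization, Eq. \eqref{eq:DualR} and $T\leq(4/3)^n\id$ give
	\begin{equation}
		\langle\phi|\hat V|\phi\rangle\leq\ell\,[R_\alpha+(4/3)^n].
	\end{equation}
	The bracket is not random, so averaging results in
	\begin{equation}
	\label{eq:RAlphaLower}
		R_\alpha\geq\frac{(1-3^{-n})\sin2\alpha}{\sqrt{2\pi}\,L_n}\lambda^n-\left(\frac43\right)^n.
	\end{equation}
	For $\alpha=\pi/4$, this is Eq. \eqref{eq:MainR}.

\subsection{Negativity}
\label{subsec:Negativity}

	The filter preserves the one-sided constraint on a witness, but not the two-sided constraint in Eq. \eqref{eq:DualN}.
	For the negativity, we therefore omit it and randomize both branches of $|\phi\rangle$.

	Let $\gamma=(3+\sqrt5)^{1/2}$ and let $\xi\in(0,\pi/4)$ solve $\tan2\xi=2$.
	Then
	\begin{equation}
	\label{eq:Gamma}
		\gamma^2=2\cos^2\xi+2(1+\sin2\xi).
	\end{equation}
	Since $\cos^2\xi/\gamma^2\approx0.138<1/6$, there are positive numbers with $p+q=1$ and $pq=\cos^2\xi/\gamma^2$.
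	Take $S$ from Eq. \eqref{eq:Sign} with $(\tau_0,\tau_1)=(q,p)$.
	Define $S'$ in the same way from an independent family $g'_l$ and $(\tau'_0,\tau'_1)=(p,q)$.
	The two operators commute, so
	\begin{equation}
		U=\frac{S'+iS}{\sqrt2}
	\end{equation}
	is a phase gate.

	The test operator is now bilinear in the random numbers,
	\begin{equation}
	\label{eq:BilinearB}
		B=\sum_{k,l}g_kg'_l\bigotimes_{j=1}^nb_{k_jl_j},
	\end{equation}
	with the blocks
	\begin{equation}
	\begin{aligned}
		b_{00}&=\mathrm{diag}(\cos\xi,-\sin\xi),
		&b_{01}&=\gamma q\,|0\rangle\langle1|,
		\\
		b_{11}&=\mathrm{diag}(-\sin\xi,\cos\xi),
		&b_{10}&=\gamma p\,|1\rangle\langle0|.
	\end{aligned}
	\end{equation}
	Equation \eqref{eq:Gamma} implies $\gamma^2(p^2+q^2)=2(1+\sin2\xi)$.
	For a pure qubit state with populations $n_0+n_1=1$, we thus find
	\begin{equation}
	\begin{aligned}
		\sum_{k,l=0}^1|\langle b_{kl}\rangle|^2
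		={}&n_0^2+n_1^2-2n_0n_1\sin2\xi
		\\
		&+2n_0n_1(1+\sin2\xi)=1.
	\end{aligned}
	\end{equation}
	By Appendix \ref{app:Maxima}, this ensures $\E[\ell]\leq L_n^2$.

	The blocks satisfy $\langle k|b_{kl}|l\rangle=\gamma\sqrt{\tau_k\tau'_l}$, and $\langle l|b_{kl}|k\rangle=0$ for $k\neq l$.
	Hence,
	\begin{equation}
	\begin{aligned}
		\sum_{k,l=0}^1\sqrt{\tau_k\tau'_l}\,\langle k|b_{kl}|l\rangle&=\gamma,
		\\
		\sum_{k,l=0}^1\sqrt{\tau_k\tau'_l}\,\langle l|b_{kl}|k\rangle&=2pq\gamma.
	\end{aligned}
	\end{equation}
	We insert $|u\rangle=S'|\mathbf0\rangle/\sqrt2$ and $|u'\rangle=S|\mathbf0\rangle/\sqrt2$ into Eq. \eqref{eq:Signal} and use Eq. \eqref{eq:Correlation} for each of the two independent families.
	The sums factorize over the qubits, and
	\begin{equation}
		\E\,\langle\phi|V|\phi\rangle=\frac{1-(2pq)^n}{\pi}\gamma^n\geq\frac{1-3^{-n}}{\pi}\gamma^n.
	\end{equation}
	Let $N_\ast$ be the largest negativity over all pairs of sign operators.
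	By Eq. \eqref{eq:DualN}, the left-hand side is at most $\E[\ell](1+2N_\ast)$.
	This proves Eq. \eqref{eq:MainN}.

\section{Bounds II: A limit for all detectors}
\label{sec:BoundsII}

	According to Eq. \eqref{eq:DualR}, we need to bound the eigenvalues of a witness in terms of its mean.
	Like Refs. \cite{GB05,H06}, we add one qubit at a time (Sec. \ref{subsec:Step}).
	Those works control the Hilbert--Schmidt norm, which cannot tell one large eigenvalue from many smaller ones.
	We first show that a large eigenvalue requires its eigenvector to pass a two-copy test (Sec. \ref{subsec:OneCopy}).
	We then show that passing this test limits the eigenvalue (Sec. \ref{subsec:TwoCopies}).
	A sharper bound for product vectors follows in Sec. \ref{subsec:Column}.

\subsection{Adding one qubit}
\label{subsec:Step}

	Let $v_0$ and $\vec v=(v_x,v_y,v_z)$ be four vectors in a complex Hilbert space.
	Suppose that a real number $t$ and a vector $\vec\beta\in\mathbb R^3$ satisfy
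	\begin{equation}
	\label{eq:Hypothesis}
		\|v_0+\vec a\cdot\vec v\|\leq t+\vec a\cdot\vec\beta
	\end{equation}
	for all unit vectors $\vec a\in\mathbb R^3$.
	We claim that
	\begin{align}
		\|\vec a\cdot\vec v\|&\leq t,
		\label{eq:StepA}
		\\
		2\|v_0\|^2+\|v_x\|^2+\|v_y\|^2+\|v_z\|^2&\leq3t^2,
		\label{eq:StepB}
		\\
		\|v_0+v_z\|^2+\|v_x+iv_y\|^2&\leq\tfrac{16}{3}t^2.
		\label{eq:StepC}
	\end{align}

	The triangle inequality, applied to Eq. \eqref{eq:Hypothesis} for $\pm\vec a$, gives Eq. \eqref{eq:StepA}.
	The left-hand side of Eq. \eqref{eq:StepB} is invariant under rotations of the axes, so we may take $\vec\beta$ along $z$.
	Then $\|v_0\pm v_x\|\leq t$, and the parallelogram law gives $\|v_0\|^2+\|v_x\|^2\leq t^2$.
	Adding the same bound for $y$ and $\|v_z\|^2\leq t^2$ proves Eq. \eqref{eq:StepB}.

	For Eq. \eqref{eq:StepC}, we keep the original axes.
	The hypothesis forces $t\geq|\vec\beta|$ and remains true if $t$ is increased, so by continuity we may assume $t>|\vec\beta|$.
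	Consider the circle $\vec a=(\varrho\cos\varphi,\varrho\sin\varphi,-\beta_z/t)$ with $\varrho^2=1-\beta_z^2/t^2$.
	On it, $e^{i\varphi}(v_0+\vec a\cdot\vec v)$ has the average $\varrho(v_x+iv_y)/2$, and $t+\vec a\cdot\vec\beta$ has the average $t\varrho^2$.
	Thus, $\|v_x+iv_y\|^2\leq4(t^2-\beta_z^2)$.
	Together with $\|v_0+v_z\|\leq t+\beta_z$, the claim follows from
	\begin{equation}
		(t+\beta_z)^2+4(t^2-\beta_z^2)=\tfrac{16}{3}t^2-3\big(\beta_z-\tfrac t3\big)^2.
	\end{equation}

	To apply these inequalities, expand an $n$-qubit witness on its first qubit, $W=\sum_\mu\sigma_\mu\otimes W_\mu$ with $\mu\in\{0,x,y,z\}$.
	The partial expectation value in a pure state with Bloch vector $\vec a$ is $W_0+\vec a\cdot\vec W$.
	This is a witness on $n-1$ qubits.
	Its mean is $t+\vec a\cdot\vec\beta$, where $t=t(W)$ and $\beta_\mu=\tr(W_\mu)/2^{n-1}$.
	Any bound on a Hilbert-space norm by a multiple of the mean for $n-1$ qubits therefore provides the hypothesis \eqref{eq:Hypothesis}, up to that multiple.
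	All inductions below start at $n=0$, where a witness is the number $t\geq0$.

\subsection{One copy of the witness}
\label{subsec:OneCopy}

	Expand $W=\sum_Pw_PP$ in tensor products $P$ of Pauli matrices.
	Introduce the weights $\omega_0=2$ and $\omega_x=\omega_y=\omega_z=1$, and let $\omega_P$ be the product of the weights of the factors of $P$.
	For the norm defined by $\|W\|^2=\sum_P\omega_P|w_P|^2$, we have $\|W\|^2=\sum_\mu\omega_\mu\|W_\mu\|^2$.
	Induction with Eq. \eqref{eq:StepB} gives
	\begin{equation}
	\label{eq:Ellipsoid}
		\sum_P\omega_Pw_P^2\leq3^nt^2.
	\end{equation}
	Let $W|\phi\rangle=\Lambda|\phi\rangle$ for a unit vector $|\phi\rangle$.
	Since $\Lambda=\sum_Pw_P\langle\phi|P|\phi\rangle$, the Cauchy--Schwarz inequality implies
	\begin{equation}
	\label{eq:CauchySchwarz}
		\Lambda^2\leq3^nt^2\sum_P\frac{\langle\phi|P|\phi\rangle^2}{\omega_P}.
	\end{equation}

	We rewrite the sum with the identity behind Bell sampling \cite{M17}.
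	Take a second register in the spin-flipped state $|\tilde\phi\rangle=\sigma_y^{\otimes n}|\phi^\ast\rangle$ and pair the $j$th qubits of the two registers.
	Let $|\psi_0\rangle=(|01\rangle-|10\rangle)/\sqrt2$.
	Single-qubit vectors obey $\langle\psi_0|(|u\rangle\otimes\sigma_y|v^\ast\rangle)=i\langle v|u\rangle/\sqrt2$, and therefore
	\begin{equation}
		\langle\phi|P|\phi\rangle^2=2^n\big|\langle\psi_0|^{\otimes n}(P\otimes\id)|\phi,\tilde\phi\rangle\big|^2.
	\end{equation}
	The four vectors $(\sigma_\mu\otimes\sigma_0)|\psi_0\rangle$ form the Bell basis.
	Weighting their projectors with $1/\omega_\mu$ gives the two-qubit operator
	\begin{equation}
	\label{eq:M}
		M=\id-\tfrac12|\psi_0\rangle\langle\psi_0|.
	\end{equation}
	Equation \eqref{eq:CauchySchwarz} becomes
	\begin{equation}
	\label{eq:First}
		\Lambda^2\leq6^nt^2F,
		\qquad
		F=\langle\phi,\tilde\phi|M^{\otimes n}|\phi,\tilde\phi\rangle.
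	\end{equation}
	Here, $F$ is the acceptance probability of a test that performs a BSM on each pair and rejects each singlet with probability $1/2$.
	It is a softened variant of the product test \cite{HM13}.
	The trivial estimate $F\leq1$ reproduces the exponent in Eq. \eqref{eq:Ball}.

\subsection{Two copies of the witness}
\label{subsec:TwoCopies}

	Since $M>0$, the expression $\|A\|_M^2=\tr(A^\dag AM^{\otimes n})$ defines a Hilbert-space norm for operators on $n$ pairs.
	We show that two witnesses with means $t$ and $t'$ satisfy
	\begin{equation}
	\label{eq:TwoCopy}
		\|W\otimes W'\|_M^2\leq35^n(tt')^2.
	\end{equation}

	Assume this for $n-1$, and put $c_{\mu\nu}=W_\mu\otimes W'_\nu$ and $K=35^{(n-1)/2}$.
	For unit vectors $\vec a$ and $\vec a'$, with the convention $a_0=a'_0=1$, the assumption gives
	\begin{equation}
	\label{eq:TwoHypothesis}
		\Big\|\sum_{\mu,\nu}a_\mu a'_\nu c_{\mu\nu}\Big\|_M
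		\leq K(t+\vec a\cdot\vec\beta)(t'+\vec a'\cdot\vec\beta').
	\end{equation}
	We draw two conclusions.

	First, apply Eq. \eqref{eq:StepB} in the variable $\vec a$ at fixed $\vec a'$.
	The result is a hypothesis of the form \eqref{eq:Hypothesis} in $\vec a'$ for the direct sums $v_\nu=\bigoplus_\mu\sqrt{\omega_\mu}\,c_{\mu\nu}$, with the prefactor $\sqrt3Kt$.
	A second application yields
	\begin{equation}
	\label{eq:Omega}
		\Omega:=\sum_{\mu,\nu}\omega_\mu\omega_\nu\|c_{\mu\nu}\|_M^2\leq9(Ktt')^2.
	\end{equation}

	Second, let $C$ be the $3\times3$ block of the $c_{\mu\nu}$ with $\mu,\nu\neq0$.
	Applying Eq. \eqref{eq:StepA} in both variables gives $\|\vec a^{\,\mathrm T}C\vec a'\|_M\leq Ktt'$.
	Put $h=c_{xx}+c_{yy}+c_{zz}$, and let $s$ be the sum of the squared norms of the entries of the symmetric traceless part of $C$.
	On the unit sphere, $a_\mu a_\nu a_\kappa a_\iota$ has the average $(\delta_{\mu\nu}\delta_{\kappa\iota}+\delta_{\mu\kappa}\delta_{\nu\iota}+\delta_{\mu\iota}\delta_{\nu\kappa})/15$.
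	The average of $\|\vec a^{\,\mathrm T}C\vec a\|_M^2$ is therefore $2s/15+\|h\|_M^2/9$, and we conclude
	\begin{equation}
	\label{eq:SpinTwo}
		s\leq\tfrac{15}{2}(Ktt')^2.
	\end{equation}

	Appendix \ref{app:Pair} proves the algebraic inequality
	\begin{equation}
	\label{eq:Pair}
		\Big\|\sum_{\mu,\nu}\sigma_\mu\otimes\sigma_\nu\otimes c_{\mu\nu}\Big\|_M^2\leq\frac{10}{3}\Omega+\frac23s.
	\end{equation}
	The operator on the left is $W\otimes W'$, with the first pair written in front.
	By Eqs. \eqref{eq:Omega} and \eqref{eq:SpinTwo}, the right-hand side is at most $(30+5)(Ktt')^2$.
	This completes the induction.

	Now choose $W'=\sigma_y^{\otimes n}W^\ast\sigma_y^{\otimes n}$.
	The spin flip maps product vectors to product vectors, so $W'$ is a witness with mean $t$.
	Moreover, $|\phi,\tilde\phi\rangle$ is an eigenvector of $W\otimes W'$ with eigenvalue $\Lambda^2$.
	Hence $(W\otimes W')^2\geq\Lambda^4|\phi,\tilde\phi\rangle\langle\phi,\tilde\phi|$, and Eq. \eqref{eq:TwoCopy} implies
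	\begin{equation}
	\label{eq:Second}
		\Lambda^4F\leq35^nt^4.
	\end{equation}
	Combining Eqs. \eqref{eq:First} and \eqref{eq:Second} eliminates $F$,
	\begin{equation}
	\label{eq:Eigenvalue}
		\Lambda^6\leq6^nt^2\,\Lambda^4F\leq210^nt^6.
	\end{equation}
	Every eigenvalue of every witness thus obeys $|\Lambda|\leq210^{n/6}t$.
	With Eq. \eqref{eq:DualR}, this proves Eq. \eqref{eq:MainUpper}.

\subsection{Coherence with a product vector}
\label{subsec:Column}

	Put $v_\mu=W_\mu|0\rangle^{\otimes(n-1)}$.
	Then $W|\mathbf0\rangle=|0\rangle\otimes(v_0+v_z)+|1\rangle\otimes(v_x+iv_y)$, whose squared norm is the left-hand side of Eq. \eqref{eq:StepC}.
	By induction and a local change of bases,
	\begin{equation}
	\label{eq:Column}
		\big\|W|a\rangle\big\|\leq\left(\frac{16}{3}\right)^{n/2}t(W)
	\end{equation}
	holds for all witnesses and all normalized product vectors.
	This is the same rate $\lambda^n$ that was reached in Sec. \ref{subsec:Noise}.

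\section{Discussion and conclusion}
\label{sec:Conclusion}

	The bounds are compared with the earlier ones in Sec. \ref{subsec:Results}.
	Section \ref{subsec:Comparison} treats weak gates and generic measurements, Sec. \ref{subsec:Probe} provides probe states, and Sec. \ref{subsec:Summary} concludes.

\subsection{Results}
\label{subsec:Results}

\begin{table}
	\caption{%
		Bounds on the base $b$ in the growth $b^n$ of the largest value for $n$-qubit POVM elements or states.
	}\label{tab:Rates}
	\begin{ruledtabular}
	\begin{tabular}{lcc}
		Bound & Earlier & This work
		\\
		\hline
		Lower, negativity & $2$ & $(3+\sqrt5)^{1/2}\approx2.288$
		\\
		Lower, robustness & $2$ & $4/\sqrt3\approx2.309$
		\\
		Upper, both & $\sqrt6\approx2.449$ & $210^{1/6}\approx2.438$
	\end{tabular}
	\end{ruledtabular}
\end{table}

	Table \ref{tab:Rates} lists the growth rates.
	For the noise robustness, the interval left for $\ln b$ shrinks from a length of $0.203$ to $0.054$.
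	Equation \eqref{eq:MainR} exceeds the GHZ value at $n=25$, where $m=220$ in Eq. \eqref{eq:Ln} gives $R>0.53\times2^{25}$.
	Equation \eqref{eq:MainUpper} overtakes Eq. \eqref{eq:Ball} at $n=124$.
	This second gain is numerically modest, but it shows that the optimal separable ball does not determine the white-noise limit.

	By Eqs. \eqref{eq:Threshold} and \eqref{eq:MainR}, the elements \eqref{eq:NoisyElement} of our detectors remain entangled up to
	\begin{equation}
		\varepsilon=1-O\Big(\sqrt{n\ln n}\,\big(\sqrt3/2\big)^n\Big).
	\end{equation}
	The limit $1/3$ found for GHZ projectors in Ref. \cite{SGBA22} is thereby raised to one.
	For $\varepsilon\geq1/3$, these elements have a nonnegative quasidistribution for every splitting of the qubits into two groups.
	Still, each of their $n$-party quasidistributions takes negative values.

	The results carry over to states.
	Every state $\eta\rho+(1-\eta)\id/2^n$ is fully separable for $\eta\leq1/(1+210^{n/6})$.
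	Some pure states $\rho$ remain entangled at $\eta=O(\sqrt{n\ln n}\,(3/16)^{n/2})$.
	This narrows the problem of Ref. \cite{BCJLPS99} from both sides.

\subsection{Comparison with weak gates and generic measurements}
\label{subsec:Comparison}

	For weak gates, the upper and lower rates coincide.
	Expand $\langle\phi|W|\phi\rangle$ for the vector \eqref{eq:Phi}.
	The term $\langle\mathbf0|W|\mathbf0\rangle$ is nonnegative, the cross terms are bounded by Eq. \eqref{eq:Column}, and the last term is bounded by Eq. \eqref{eq:Eigenvalue}.
	Thus,
	\begin{equation}
	\label{eq:RAlphaUpper}
		R_\alpha\leq\lambda^n\sin2\alpha+210^{n/6}\sin^2\alpha,
	\end{equation}
	and the same bound holds with any unit vector in place of $S|\mathbf0\rangle$.
	Let $\alpha=c^n$ for a fixed $c$ with $0.58\leq c\leq0.94$.
	Then $c\lambda>4/3$ and $210^{1/6}c<\lambda$, so the first terms dominate in Eqs. \eqref{eq:RAlphaLower} and \eqref{eq:RAlphaUpper}.
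	We obtain the exact rate
	\begin{equation}
		\lim_{n\to\infty}R_\alpha^{1/n}=\frac{4c}{\sqrt3}.
	\end{equation}
	In particular, the constant $16/3$ in Eq. \eqref{eq:Column} cannot be lowered.
	For $c>\sqrt3/2$, even a gate with exponentially small phases is more robust than a GHZ measurement at large $n$.

	A generic basis does not reach the rate in Eq. \eqref{eq:MainR}.
	As in Sec. \ref{subsec:OneCopy}, Eqs. \eqref{eq:DualR} and \eqref{eq:Ellipsoid} give $R^2\leq3^n\sum_{P\neq\id}\langle\phi|P|\phi\rangle^2/\omega_P$.
	For a Haar-random vector, each $\langle\phi|P|\phi\rangle^2$ in this sum has the average $1/(2^n+1)$.
	Since $\sum_P1/\omega_P=(7/2)^n$, we find $\E[R^2]\leq(21/4)^n$, and $21/4<16/3$.

\subsection{Probe states}
\label{subsec:Probe}

	The new entanglement is accessible to the probe-state criterion of Ref. \cite{SGBA22}.
	Let $r\geq0$ be smaller than the right-hand side of Eq. \eqref{eq:MainR}, and put $\Pi=|\phi\rangle\langle\phi|+r\id/2^n$ with $\alpha=\pi/4$.
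	By Eq. \eqref{eq:MeanSignal}, the witness \eqref{eq:Witness} has $\E[\tr(W\Pi)]<0$, so $\tr(W\Pi)<0$ for some realization.
	With $\kappa=210^{n/6}$, Eq. \eqref{eq:Eigenvalue} shows that
	\begin{equation}
		\rho_\text{probe}=\frac{\kappa\id-W/\ell}{2^n(\kappa-1)}
	\end{equation}
	is a state.
	The normalized response $\tr(\Pi\rho_\text{probe})/\tr(\Pi)$ exceeds $\kappa/[2^n(\kappa-1)]$, which is impossible for a separable element.
	The excess is exponentially small, and the gates are obtained by an existence argument.
	We do not claim an efficient implementation.

\subsection{Summary}
\label{subsec:Summary}

	We bounded the negativity and the noise robustness of entanglement quasidistributions for all $n$-qubit detectors.
	One phase gate and a local readout suffice to exceed GHZ measurements by an exponential factor in either quantity, simultaneously for all outcomes.
	A two-copy argument gives a universal limit that is exponentially below the one from the separable ball.
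	For weak gates, the growth rate of the robustness was determined exactly.
	For unrestricted detectors, the exact rates remain open within the intervals in Table \ref{tab:Rates}.

\appendix

\section{Upper bounds for random test operators}
\label{app:Maxima}

	We use the classical moment method for random polynomials \cite{K85}.
	The function $f(a)=\langle a|B|a\rangle$ is affine in each of the $n$ Bloch vectors.
	Hence $f^m$ is a linear combination of the $(m+1)^{2n}$ products of spherical harmonics of degree at most $m$.
	Normalize these products with respect to the uniform probability measure $da$.
	By the addition theorem, their squared moduli sum to $(m+1)^{2n}$ at each point.
	The Cauchy--Schwarz inequality then gives
	\begin{equation}
	\label{eq:SupMoment}
		\ell^{2m}\leq(m+1)^{2n}\int da\,|f(a)|^{2m}.
	\end{equation}

	Let $z_k$ be vectors in a complex Hilbert space.
	Then $\|\sum_kg_kz_k\|^2$ is a nonnegative quadratic form in the $g_k$ with trace $Z=\sum_k\|z_k\|^2$.
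	After diagonalization, it equals $Z$ times a convex combination of squared standard normal variables.
	Convexity implies
	\begin{equation}
	\label{eq:GaussMoment}
		\E\Big\|\sum_kg_kz_k\Big\|^{2m}\leq(2m-1)!!\,Z^m\leq m^mZ^m.
	\end{equation}

	For the operator \eqref{eq:LinearB}, we have $f(a)=\sum_kg_kz_k$.
	The sum $\sum_k|z_k|^2$ factorizes over the qubits and equals one.
	Thus, $\E|f(a)|^{2m}\leq m^m$, and Eq. \eqref{eq:SupMoment} yields
	\begin{equation}
		\E[\ell]\leq\big(\E[\ell^{2m}]\big)^{1/(2m)}\leq(m+1)^{n/m}\sqrt m.
	\end{equation}
	Minimizing over $m$ gives $\E[\ell]\leq L_n$.

	For the operator \eqref{eq:BilinearB}, we have $f(a)=\sum_{k,l}g_kg'_lz_{kl}$ with $\sum_{k,l}|z_{kl}|^2=1$.
	We apply Eq. \eqref{eq:GaussMoment} to the $g_k$ at fixed $g'$, and then to the $g'_l$ with the vectors $(z_{kl})_k$.
	This gives $\E|f(a)|^{2m}\leq m^{2m}$ and $\E[\ell]\leq(m+1)^{n/m}m$.
	For the minimizer in Eq. \eqref{eq:Ln}, the last expression is at most $L_n^2$.

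\section{Inequality for one pair of qubits}
\label{app:Pair}

	We prove Eq. \eqref{eq:Pair} for arbitrary $c_{\mu\nu}$.
	Expand these operators in a basis that is orthonormal for $\|\cdot\|_M$ on $n-1$ pairs.
	Both sides then split into sums over the basis, so it suffices to treat complex numbers $c_{\mu\nu}$.
	With $A=\sum_{\mu,\nu}c_{\mu\nu}\sigma_\mu\otimes\sigma_\nu$ and Eq. \eqref{eq:M}, the left-hand side is
	\begin{equation}
		\tr(A^\dag AM)=4\sum_{\mu,\nu}|c_{\mu\nu}|^2-\frac12\big\|A|\psi_0\rangle\big\|^2.
	\end{equation}

	In addition to $h$ and $s$, define
	\begin{equation}
	\begin{aligned}
		Y&=\sum_{\mu\neq0}\big(|c_{\mu0}|^2+|c_{0\mu}|^2\big),
		\\
		\vec d&=(c_{x0}-c_{0x},\,c_{y0}-c_{0y},\,c_{z0}-c_{0z}),
		\\
		\vec e&=(c_{yz}-c_{zy},\,c_{zx}-c_{xz},\,c_{xy}-c_{yx}).
	\end{aligned}
	\end{equation}
	The symmetric traceless, antisymmetric, and scalar parts of $C$ are orthogonal, which gives
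	\begin{equation}
	\begin{aligned}
		\sum_{\mu,\nu}|c_{\mu\nu}|^2&=|c_{00}|^2+Y+s+\tfrac12|\vec e|^2+\tfrac13|h|^2,
		\\
		\Omega&=4|c_{00}|^2+2Y+s+\tfrac12|\vec e|^2+\tfrac13|h|^2.
	\end{aligned}
	\end{equation}
	The singlet obeys $(\sigma_0\otimes\sigma_\nu)|\psi_0\rangle=-(\sigma_\nu\otimes\sigma_0)|\psi_0\rangle$ for $\nu\neq0$.
	Consequently, $A$ acts on $|\psi_0\rangle$ like $(c_{00}-h)\sigma_0+(\vec d-i\vec e)\cdot\vec\sigma$ on the first qubit, and
	\begin{equation}
		\big\|A|\psi_0\rangle\big\|^2=|c_{00}-h|^2+|\vec d-i\vec e|^2.
	\end{equation}

	Collecting terms, we arrive at
	\begin{equation}
	\begin{aligned}
		&\tfrac{10}{3}\Omega+\tfrac23s-\tr(A^\dag AM)
		\\
		&\quad=\Big[\tfrac{28}{3}|c_{00}|^2+\tfrac12|c_{00}-h|^2-\tfrac29|h|^2\Big]
		\\
		&\qquad+\Big[\tfrac83Y+\tfrac12|\vec d-i\vec e|^2-\tfrac13|\vec e|^2\Big].
	\end{aligned}
	\end{equation}
	We use $Y\geq|\vec d|^2/2$ and the elementary bound $|z_1|^2/p_1+|z_2|^2/p_2\geq|z_1-z_2|^2/(p_1+p_2)$ for $p_1,p_2>0$.
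	The first bracket is then at least $(28/59-2/9)|h|^2$, and the second is at least $(4/11-1/3)|\vec e|^2$.
	Both are nonnegative, which proves Eq. \eqref{eq:Pair}.

\end{document}
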